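\documentclass{amsart}
\usepackage{amssymb,enumerate,geometry,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ind}{\mathbb{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\av}[1]{\left\langle #1\right\rangle_T}

\begin{document}

\title[Optimal savings and failure of the turnpike theorem]{Optimal Savings of a Randomly Growing Population: Failure of the Turnpike Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\textbf{Abstract}

We study the long-run behavior of the stochastic optimal savings problem of \cite{LSWY}, allowing any number of capital goods. The turnpike theorem says that, in a fixed strictly concave economy, the optimal paths of a sufficiently patient planner end up close to one another. We show that this is false when the population is a growing geometric Brownian motion, however small its volatility $\sigma$. We construct one smooth Cobb-Douglas economy with two capital goods in which the balanced optimal path almost surely repels every unbalanced one. The repulsion is uniform as the discount rate decreases to the threshold at which welfare becomes infinite. With more capital goods, the optimal composition of capital can follow any prescribed smooth flow, chaotic ones included. This is a Boldrin-Montrucchio theorem that needs no impatience.

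When the population saturates instead, we prove the neighborhood turnpike theorem for a general class of strictly concave economies, without smoothness or bounded shocks. We also identify what separates the two cases. Optimal paths diverge at a rate of at most half the difference between the discount rate and the \emph{almost sure} growth rate of the population, whereas welfare is finite only if the discount rate exceeds the \emph{mean} growth rate. Demographic risk thus acts as an additional discount rate $\sigma^2/2$, and this constant is sharp.

\tableofcontents

\section{Introduction}

\subsection{Literature review}
Since Ramsey \cite{Ramsey}, the theory of optimal savings has asked how much a society should save and where its saving leads. Arrow et al.\ \cite{ABFS,ADM} took up these questions under total utilitarianism, which weights individual utility by the number of people alive, and replaced exponential population growth by growth that saturates. Merton \cite{Merton} had made the population a geometric Brownian motion, and the resulting control problem was solved in \cite{HK,MZ}. Liu, Sethi, Wong and Yam \cite{LSWY} combined the two lines. They let both capital and population follow stochastic differential equations, with a population drift general enough to cover either case, and proved that the finite-horizon Hamilton-Jacobi-Bellman (HJB) equation has a classical solution. Their simulations, with one capital good and a saturating population, suggest that capital settles at an equilibrium after a transient phase.

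Whether the influence of the initial capital is really transient is the subject of turnpike theory. For one capital good and independent shocks, Brock and Mirman \cite{BMi} showed that it is. With several goods the answer depends on patience. In a fixed smooth and strongly concave deterministic economy, all optimal paths converge once the effective discount rate is small \cite{CS,Rock,Sch}. Without smoothness they still end up in an arbitrarily small neighborhood of one point, by McKenzie's neighborhood turnpike theorem \cite{GL,McK}. Stochastic versions are due to Brock and Majumdar \cite{BMa}, F\"ollmer and Majumdar \cite{FM}, Brock and Magill \cite{BMg} and Marimon \cite{Mar}. The last of these gives almost sure convergence of interior optimal programs in a stationary environment when discounting is low. For recent linear-quadratic results, see \cite{BJ,SWY}.

In the opposite direction, Boldrin and Montrucchio \cite{BMo} proved that any smooth dynamics is optimal for some concave economy if the future is discounted heavily enough. A stochastic version is in \cite{MP}. Chaos can also occur under weak discounting \cite{NSY,NY}, but the economy must then be changed along with the discount rate: for a fixed strictly concave economy, the neighborhood turnpike theorem forces the fluctuations to shrink to zero.

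We show that Merton's population removes this restriction, while the saturating population of Arrow et al.\ preserves it. We know of no earlier example in which a fixed strictly concave and productive economy violates the neighborhood turnpike theorem from interior initial stocks. The cause is the gap between mean and typical growth, which is familiar in population biology \cite{LC}. A related distinction appears in \cite{GKRX}, where general portfolio turnpikes hold under tilted probabilities rather than under the physical one.

\subsection{Model formulation and the turnpike property}
There are $d\ge1$ capital goods. The vector of capital stocks $K(t)$ and the population $N(t)>0$ satisfy
\begin{equation}\label{eq:SDE}
dK=Nz\,dt+\epsilon K\,dW_K,\qquad dN=f(N)\,dt+\sigma N\,dW_N .
\end{equation}
Here $\sigma>0$, $\epsilon\ge0$, and $W_K,W_N$ are independent scalar Brownian motions with augmented filtration $\mathcal F_t$. The control $z(t)\in\R^d$ is net investment per head. With $\one=(1,\dots,1)$, we write
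\[
k=K/N,\qquad x=\one\cdot k,\qquad X=\one\cdot K,\qquad M(t)=e^{\epsilon W_K(t)-\epsilon^2t/2}.
\]

\begin{Assumption}[Population]\label{A:pop}
The drift $f\in C^1[0,\infty)$ is Lipschitz, $f(0)=0$, and one of the following holds.
\begin{enumerate}
\item (Geometric population) $f(N)=\nu N$ with $\nu\ge\sigma^2/2$. We put $g=\nu-\sigma^2/2$.
\item (Saturating population) $f'(0)>\sigma^2/2$ and $\limsup_{N\to\infty}f(N)/N<0$. We put $\nu=g=0$.
\end{enumerate}
\end{Assumption}

In the saturating case $\ln N$ is a positive recurrent diffusion with bounded drift, and It\^o's formula gives $\sup_t\E N(t)^{r}<\infty$ for some $r>1$. In both cases $\E N(t)=O(e^{\nu t})$ and $t^{-1}\ln N(t)\to g$ a.s.

\begin{Assumption}[Economy]\label{A:eco}
An economy consists of a closed convex cone $\cK\subset\R^d_+$, a closed convex technology set $\cT\subset\cK\times\R^d$, and a continuous concave utility $U:\cT\to[0,\infty)$. There are $\alpha,\beta\in(0,1)$, $A,C,a,b>0$ and $e\in\operatorname{int}\cK$ with $\one\cdot e=1$ such that the following hold.
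\begin{enumerate}
\item (Strict concavity in capital) The midpoint gain
\[
\ell(k,z;\tilde k,\tilde z):=U\Big(\frac{k+\tilde k}2,\frac{z+\tilde z}2\Big)-\frac{U(k,z)+U(\tilde k,\tilde z)}2
\]
is positive whenever $k\ne\tilde k$.
\item (Decreasing returns) On $\cT$ we have $\one\cdot z\le Ax^\beta$, $|z|\le C(1+x)$ and $U\le C(1+x^\alpha)$.
\item (Productivity) $(k,-bk)\in\cT$ for all $k\in\cK$, and $(se,(as^\beta-bs)e)\in\cT$ for all $s\ge0$.
\end{enumerate}
\end{Assumption}

\begin{rem}
The economy of \cite{LSWY} is the case $d=1$, $U=u_1(Ak^\beta-z)$, once the rate of disinvestment $-z/k$ is bounded above.
\end{rem}

A \emph{program} is a progressively measurable $z$ such that $(k(t),z(t))\in\cT$ for a.e.\ $t$, a.s. For a discount rate $\rho>\nu$, the value function is
\begin{equation}\label{eq:value}
v(K,N)=\sup_z J(z),\qquad J(z)=\E\int_0^\infty e^{-\rho t}N(t)\,U(k(t),z(t))\,dt .
\end{equation}
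The effective discount rate is $\rho-\nu$. At $\rho=\nu$ welfare is in general infinite, so patience means $\rho\downarrow\nu$. By Assumption \ref{A:eco}(2), every program satisfies
\begin{equation}\label{eq:Xbar}
X(t)\le\bar X(t):=M(t)\Big(X(0)^{1-\beta}+(1-\beta)A\int_0^t(N/M)^{1-\beta}ds\Big)^{\frac1{1-\beta}},
\end{equation}
where $d\bar X=A\bar X^\beta N^{1-\beta}dt+\epsilon\bar XdW_K$. The following standard facts are proved in Appendix \ref{app}.

\begin{prop}[Existence and dynamic programming]\label{prop:DPP}
From every initial state there is a unique optimal program. The function $v\ge0$ is finite and concave in $K$, and $v(K+K',N)\ge v(K,N)$ for $K,K'\in\cK$. For any program, the process
\[
\mathcal V(t)=e^{-\rho t}v(K(t),N(t))+\int_0^te^{-\rho s}NU(k,z)\,ds
\]
satisfies $\E[\mathcal V(T_2)\mid\mathcal F_{T_1}]\le\mathcal V(T_1)$ for finite stopping times $T_1\le T_2$, with equality if the program is optimal.
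\end{prop}

We denote time averages by $\av{\phi}=\frac1T\int_0^T\phi(t)dt$, and indicators by $\ind$.

\begin{defn}\label{def:turnpike}
An economy has the \emph{turnpike property} if for every $\vartheta>0$ there is $\rho_\vartheta>\nu$ with the following property. For $\rho\in(\nu,\rho_\vartheta)$, any two optimal programs with the same population and arbitrary initial capital satisfy
\[
\limsup_{T\to\infty}\av{\ind\{|k-\tilde k|\ge\vartheta\}}\le\vartheta\quad\text{a.s.}
\]
\end{defn}

This is the neighborhood turnpike property in time average. If it fails, then so does almost sure convergence of optimal paths to each other under low discounting.

\subsection{Matters arising from a vanishing effective discount rate}
Turnpike theorems rest on a value-loss argument: two optimal paths cannot stay apart, because their average would then be much better than either. In \eqref{eq:value} this gain is weighted by $e^{-\rho t}N(t)$. As $\rho\downarrow\nu$, the mean of the weight ceases to decay. For a geometric population, however, the weight itself still decays like $e^{-\sigma^2t/2}$ almost surely, because its mean comes from rare histories with a very large population. A planner may therefore accept an imbalance of capital that persists on almost every history, provided that it disappears on those rare ones.

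Three difficulties arise in turning this into a counterexample. First, the technology sees only quantities per head, and must be jointly concave. It can recognize the rare histories only through their scarcity of capital. Second, one economy must work for all $\rho$ near $\nu$. We borrow from \cite{BMo} the device of penalizing deviations from a prescribed law of motion, but we cannot build the economy from a prescribed value function as is done there, and the HJB equation has no explicit solution. Third, that equation is degenerate and has state constraints, so classical regularity theory does not apply. We instead bound the value function pointwise from both sides, convert these bounds into bounds on shadow prices by concavity, and deduce bounds on the optimal control that hold at almost every instant.

The rest of the article is arranged as follows. Section \ref{sec:economy} constructs the economy and Section \ref{sec:interp} interprets it. Section \ref{sec:pointwise} contains the pointwise estimates, from which Section \ref{sec:longrun} derives the main theorem. Section \ref{sec:positive} proves the two complementary theorems.

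To state the results, let $\HH=\{y\in\R^d:\one\cdot y=0\}$, and write a nonzero stock as $k=x(\one+\theta)/d$ with $\theta\in\HH$. We call $\theta$ the \emph{composition} of capital, and call the stock \emph{balanced} if $\theta=0$.

\begin{thm}[Failure of the turnpike theorem]\label{thm:main}
Let $d\ge2$ and let the population be geometric. Let $A>0$, and let $\gamma\in(0,1)$ satisfy
\begin{equation}\label{eq:chistar}
\chi_*:=\frac{1-\gamma}{4}\Big[(1+\gamma)\sigma^2-(1-\gamma)\epsilon^2\Big]>0 .
\end{equation}
Let $G$ be any smooth vector field on the unit sphere of $\HH$, with flow $\varphi_s$. Then there are constants $\rho_0>\nu$, $\vartheta>0$ and an economy satisfying Assumption \ref{A:eco} with
\[
U(k,z)=\frac{\big(Ax^\gamma-\one\cdot z-\Psi(k,z)\big)^{1-\gamma}}{1-\gamma},
\]
where $\Psi\ge0$ is smooth for $k\neq0$ and $\sup\Psi/x$ is as small as we please, such that the following hold a.s.\ for every $\rho\in(\nu,\rho_0]$ and every optimal program with $K(0)\ne0$.
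\begin{enumerate}[(i)]
\item If $\theta(0)=0$, then $\theta\equiv0$ and $x$ is a positive recurrent diffusion on $(0,\infty)$.
\item If $\theta(0)\ne0$, then $\theta$ never vanishes and
\[
\liminf_{T\to\infty}\av{\ind\{\operatorname{dist}(k,\R\one)\ge\vartheta\}}\ge\vartheta .
\]
\item If $\theta(0)\ne0$, the direction $\omega=\theta/|\theta|$ satisfies $\omega(t)=\varphi_{\tau(t)}(\omega(0))$. The increasing process $\tau$ does not depend on $\omega(0)$, and $\liminf_{t\to\infty}\tau(t)/t\ge\vartheta$.
\end{enumerate}
In particular, this economy does not have the turnpike property.
\end{thm}

\begin{rem}
Neither the economy nor $\vartheta$ depends on $\rho$. Condition \eqref{eq:chistar} holds for every $\gamma$ if $\epsilon\le\sigma$, and for $\gamma$ near $1$ in all cases. Every compactly supported smooth vector field on $\R^{d-2}$ can be placed on the sphere, so five capital goods suffice to reproduce the Lorenz attractor.
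\end{rem}

\begin{thm}[Saturation restores the turnpike]\label{thm:sat}
If the population is saturating and $\epsilon>0$, then every economy satisfying Assumption \ref{A:eco} has the turnpike property.
\end{thm}

The third theorem measures the effect of demographic risk. Call an economy \emph{strongly concave} if for every compact $\mathcal C\subset\cK\setminus\{0\}$ there is $c_{\mathcal C}>0$ such that $\ell\ge c_{\mathcal C}\min\{1,|k-\tilde k|^2\}$ whenever $k\in\mathcal C$. Given $N(0)$, call $K\in\operatorname{int}\cK$ \emph{regular} if $v(K+y,N(0))$ equals an affine function of $y$ up to $O(|y|^2)$. By Alexandrov's theorem, almost every $K$ is regular. Let $k$ and $k_n$ be optimal from $K$ and $K+2^{-n}y$, and define the \emph{separation exponent}
\[
\chi(K,y)=\liminf_{t\to\infty}\frac1t\ln\mathcal J(t),\qquad\mathcal J(t)=\liminf_{n\to\infty}2^n|k_n(t)-k(t)| .
\]

\begin{thm}[Sharp rate of separation]\label{thm:rate}\leavevmode
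\begin{enumerate}[(i)]
\item In a strongly concave economy, let $K$ be regular, and suppose that $k$ a.s.\ spends infinite time in some compact subset of $\cK\setminus\{0\}$. Then $\chi(K,y)\le(\rho-g)/2$ a.s.\ for every $y$.
\item For any $\chi\in(0,\chi_*)$, the economy of Theorem \ref{thm:main} can be chosen so that the hypotheses of (i) hold at every balanced $K$, and $\chi(K,y)\ge\chi$ a.s.\ for all $y\in\HH\setminus\{0\}$ and $\rho\in(\nu,\rho_0]$.
\end{enumerate}
\end{thm}

For a geometric population, the bound in (i) tends to $\sigma^2/4$ as $\rho\downarrow\nu$. When $\epsilon=0$, $\chi_*$ tends to $\sigma^2/4$ as $\gamma\downarrow0$. Hence the term $\sigma^2/2$ in $\rho-g=(\rho-\nu)+\sigma^2/2$ cannot be reduced.

\section{A Cobb-Douglas economy with several capital goods}\label{sec:economy}

In Sections \ref{sec:economy}--\ref{sec:longrun} the population is geometric, \eqref{eq:chistar} holds, and $\chi\in(0,\chi_*)$ is fixed.

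\subsection{The economy and its parameters}
We use the coordinates
\[
k=\frac xd(\one+\theta),\qquad z=\frac xd(q\one+w),\qquad R=Ax^{\gamma-1},\qquad Y=X\theta ,
\]
with $q\in\R$ and $\theta,w\in\HH$. Here $R$ is the output-capital ratio, and $(X,Y)$ are linear coordinates for $K$. Equation \eqref{eq:SDE} becomes
\begin{equation}\label{eq:XY}
dX=qX\,dt+\epsilon X\,dW_K,\qquad dY=wX\,dt+\epsilon Y\,dW_K,\qquad\dot\theta=w-q\theta .
\end{equation}
Put
\[
m=\frac\rho\gamma-\nu+\frac{1-\gamma}2(\sigma^2+\epsilon^2),\qquad\bar g=g+\frac{\epsilon^2}2\ge0,
\]
and let $m_0>0$ be the value of $m$ at $\rho=\nu$. A direct computation gives
\begin{equation}\label{eq:chi}
2\chi_*=\gamma m_0-(1-\gamma)\bar g .
\end{equation}
We fix the following constants, none of which depends on $\rho$:
\begin{equation}\label{eq:constants}
\begin{gathered}
\delta=\min\Big\{\frac12,\frac{m_0}2,\frac{\chi_*-\chi}5\Big\},\qquad
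\bar\zeta=2m_0\Big(\frac2{1-\gamma}\Big)^{1/\gamma},\qquad
c_0=\frac\gamma2m_0^\gamma\bar\zeta^{-1-\gamma},\\
C_0=\bar g+\sigma^2+\epsilon^2+\bar\zeta+1,\qquad L=\frac{C_0^2}\delta,\qquad
C_1=152+\frac{72}{c_0},\qquad P=\frac{\delta^2}{2C_1},\qquad\kappa=\frac{\delta P}2 .
\end{gathered}
\end{equation}
We take $\rho_0=\nu+\gamma\delta$, so that $m_0<m\le m_0+\delta$ for $\rho\in(\nu,\rho_0]$. Define
\begin{equation}\label{eq:h}
h(R)=\frac{1+\gamma}2\,\frac{LR}{L+R}-\frac{m_0}2-2\delta,\qquad
\Phi_0(R,\theta,w)=\kappa|\theta|^2+|w-h(R)\theta|^2,
\end{equation}
and let $B=2+2m_0+\sup|h|$.

\begin{defn}\label{def:cost}
A \emph{composition cost} is a pair $(\Xi,\Phi)$. The set $\Xi\subset\HH\times\HH$ is compact and convex, with
$\{|\theta|\le1,|w|\le B\}\subset\Xi\subset\{|\theta|\le1\}$. The function $\Phi(R,\xi)$ of $R>0$ and $\xi=(\theta,w)\in\Xi$ is $C^2$ and satisfies, for some $c_\Phi,C_\Phi>0$,
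\[
\tfrac12\Phi_0\le\Phi\le2\Phi_0,\qquad\nabla^2_\xi\Phi\ge c_\Phi I,\qquad
|R\partial_R\Phi|+|R^2\partial_R^2\Phi|+|R\partial_R\nabla_\xi\Phi|\le C_\Phi\min\{R,1\}.
\]
\end{defn}

Since $h$ is bounded and $|Rh'|+|R^2h''|\le C\min\{R,1\}$, the function $\Phi_0$ itself qualifies. Given a composition cost and $\eta>0$, let consumption per head be $c=\zeta x$, where
\begin{equation}\label{eq:budget}
\zeta=R-q-\eta\Phi(R,\theta,w).
\end{equation}
Our economy is
\begin{equation}\label{eq:economy}
\cK=\{x>0,\ |\theta|\le1\}\cup\{0\},\quad
\cT=\{x>0,\ \xi\in\Xi,\ q\ge-B,\ \zeta\ge0\}\cup\{(0,0)\},\quad U=\frac{c^{1-\gamma}}{1-\gamma}.
\end{equation}
It has the form stated in Theorem \ref{thm:main}, with $\Psi=\eta x\Phi$.

\begin{lem}[Concavity]\label{lem:concave}
For all small $\eta>0$, the economy \eqref{eq:economy} satisfies Assumption \ref{A:eco} with $\beta=\gamma$, and is strongly concave.
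\end{lem}

The proof is in Appendix \ref{app}. We fix $\eta$ so small that this lemma applies and
\begin{equation}\label{eq:eta}
\eta\le\min\{1,c_0/2\},\qquad\eta\sup\Phi\le\delta/2,\qquad\eta(\kappa+2m_0^2)\le\delta/20 .
\end{equation}
From now on $X(0)>0$. Since $q\ge-B$, every program has $X(t)>0$ for all $t$.

\subsection{The loss relative to the one-sector economy}
Without the cost $\Phi$, the problem is the one-sector problem whose capital share equals the relative risk aversion. Its solution is known in closed form (see, e.g., \cite{Smith}):
\[
v_0(X,N)=\frac\Lambda{1-\gamma}+\frac{Am^{-\gamma}N}{\rho-\nu},\qquad\Lambda=m^{-\gamma}X^{1-\gamma}N^\gamma,\qquad\lambda:=\frac{\partial v_0}{\partial X}=\frac\Lambda X .
\]
We have $NU=\Lambda u(\zeta)$, where $u(\zeta)=m^\gamma\zeta^{1-\gamma}/(1-\gamma)$. Let
\[
\Gamma(\zeta)=u(m)-u(\zeta)+\zeta-m .
\]
Then $\Gamma\ge0$, and $\Gamma(\zeta)\ge c_0(\zeta-m)^2$ on $[0,\bar\zeta]$, because $\Gamma(m)=\Gamma'(m)=0$ and $\Gamma''=\gamma m^\gamma\zeta^{-1-\gamma}$.

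\begin{lem}[Loss formula]\label{lem:loss}
Along any program,
\begin{equation}\label{eq:Lambda}
\frac{d(e^{-\rho t}\Lambda)}{e^{-\rho t}\Lambda}=\big[(1-\gamma)q-\gamma m\big]dt+(1-\gamma)\epsilon\,dW_K+\gamma\sigma\,dW_N,
\end{equation}
and
\begin{equation}\label{eq:loss}
v_0(X(0),N(0))-J(z)=\E\int_0^\infty e^{-\rho t}\Lambda\,\big(\Gamma(\zeta)+\eta\Phi\big)\,dt .
\end{equation}
\end{lem}

\begin{proof}
Equation \eqref{eq:Lambda} follows from It\^o's formula and the definition of $m$. Since $Am^{-\gamma}N=\Lambda R$ and $u(m)-m=\gamma m/(1-\gamma)$, the process $e^{-\rho t}v_0+\int_0^te^{-\rho s}NU\,ds$ has drift
\[
e^{-\rho t}\Lambda\Big[q-\frac{\gamma m}{1-\gamma}-R+u(\zeta)\Big]=-e^{-\rho t}\Lambda\big(\Gamma(\zeta)+\eta\Phi\big).
\]
Both $v_0$ and the stochastic integrands are bounded by a multiple of $\bar X+N$. The stochastic integrals are therefore martingales, and $e^{-\rho T}\E v_0(X(T),N(T))\to0$ by \eqref{eq:moment} in the appendix.
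\end{proof}

From a balanced stock, the program $\zeta\equiv m$, $w\equiv0$ has zero loss, so it is the optimal one. For any program,
\begin{equation}\label{eq:R}
d\ln R=(1-\gamma)\big[(\bar g-q)\,dt+\sigma\,dW_N-\epsilon\,dW_K\big].
\end{equation}
For the balanced one, $q=R-m$. As $\bar g+m>0$, the process $R$ is then a positive recurrent logistic diffusion, with stationary mean $\bar g+m$. This proves Theorem \ref{thm:main}(i).

\section{Economic interpretations}\label{sec:interp}

Along the balanced program, the marginal product of capital $\gamma R$ has long-run average $\gamma(\bar g+m)$, and the accumulation rate $q$ has average $\bar g$. By \eqref{eq:chi}, the former exceeds the latter by
\[
(\rho-\nu)+2\chi_* .
\]
Without noise this gap closes as $\rho\downarrow\nu$, which is the golden rule. With demographic risk it stays open.

The gap is what makes an imbalance affordable. The cheapest way to carry an imbalance $Y$ is to let it grow at the rate $h(R)$, which costs about $\eta\kappa|Y|^2/X$ in goods per unit time. We chose $h$ so that this cost grows slightly more slowly than the marginal product of capital. Its present value is then small, and the planner does little to correct the imbalance. The composition $\theta$ consequently grows at a rate close to $\frac12[m_0-(1-\gamma)R]$. This rate is negative when capital is scarce, as it is during a population boom, but its almost sure average is close to $\chi_*$.

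For $\beta=\gamma=\frac12$, the values used in the simulations of \cite{LSWY}, we have $\chi_*=(3\sigma^2-\epsilon^2)/16$. With two capital goods, whichever good is initially more abundant remains so forever, and its lead keeps returning to a fixed size. If $\epsilon>0$, the very same economy has the turnpike property under any saturating population, by Theorem \ref{thm:sat}.

\begin{rem}[Permanent productivity shocks]
One may read $N$ as labor-augmenting productivity in a society of constant size. For \eqref{eq:economy}, the weight $N$ in \eqref{eq:value} then becomes $N^{1-\gamma}$, and the critical discount rate becomes $\nu'=(1-\gamma)(\nu-\gamma\sigma^2/2)$. Lemma \ref{lem:loss} holds verbatim with
\[
m=\frac\rho\gamma+\frac{1-\gamma}2\epsilon^2,\qquad\Lambda=m^{-\gamma}X^{1-\gamma},\qquad v_0=\frac\Lambda{1-\gamma}+\frac{Am^{-\gamma}N^{1-\gamma}}{\rho-\nu'},
\]
and with $\bar X^{1-\gamma}+N^{1-\gamma}$ as the dominating process. Formula \eqref{eq:chi} now gives $\chi_*=(1-\gamma)^2(\sigma^2-\epsilon^2)/4$, and Sections \ref{sec:pointwise} and \ref{sec:longrun} apply without change. So Theorem \ref{thm:main} also holds for random-walk productivity when $\sigma>\epsilon$, with $\nu'$ in place of $\nu$.
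\end{rem}

\begin{rem}[Scope]
Parts (i) and (ii) of Theorem \ref{thm:main} are proved for every composition cost, so they do not rely on the exact form of $\Phi_0$. All these costs keep the balanced program optimal. We do not prove that the failure survives perturbations without this feature. The constant $\vartheta$ is small, and we make no claim about calibrated economies.
\end{rem}

\section{Pointwise estimates for the value function and the optimal control}\label{sec:pointwise}

Let $\rho\in(\nu,\rho_0]$ and $p=2\delta/m_0\in(0,1]$. Choose $\theta_0\in(0,1]$ with $2m_0^2\theta_0^p\le\kappa$, and put $\theta_1=\theta_0/12$. The aim of this section is the following result.

\begin{thm}[Estimates for the optimal control]\label{thm:control}
Every optimal program satisfies $\zeta\le\bar\zeta$ for a.e.\ $t$, a.s. At a.e.\ time at which $|\theta|<\theta_1$, it also satisfies
\begin{equation}\label{eq:control}
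|\zeta-m|\le\frac\delta2|\theta|,\qquad|w-h(R)\theta|\le\delta|\theta| .
\end{equation}
\end{thm}

\subsection{Lower and upper bounds for the value function}

\begin{lem}\label{lem:sandwich}
We have $0\le v_0-v\le\Lambda/20$ everywhere, and $v_0-v\le\eta P\Lambda|\theta|^2$ when $|\theta|\le\theta_0$.
\end{lem}

\begin{proof}
The inequality $v\le v_0$ follows from \eqref{eq:loss}. For the other bounds we use the feedback
\begin{equation}\label{eq:feedback}
\zeta=m,\qquad w=\big(h(R)-m_0|\theta|\big)\theta .
\end{equation}
It defines a locally Lipschitz random ordinary differential equation for $(X/M,\theta)$. While $|\theta|\le1$, we have $|w|\le B$ and $R\ge q\ge R-m_0-\frac32\delta\ge-B$. If $\theta\neq0$, then \eqref{eq:XY} and \eqref{eq:h} give
\begin{equation}\label{eq:logtheta}
\frac d{dt}\ln|\theta|=h-m_0|\theta|-q\le m_0\Big(\frac12-|\theta|\Big).
\end{equation}
Hence $|\theta|\le1$ is preserved, and \eqref{eq:feedback} is a program on $[0,\infty)$.

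By \eqref{eq:Lambda}, \eqref{eq:budget} and \eqref{eq:eta}, the drift of $e^{-\rho t}\Lambda|\theta|^2$, divided by this process, is at most
\[
(1-\gamma)q-\gamma m+2(h-q)=2h-(1+\gamma)R+m+(1+\gamma)\eta\Phi\le-2\delta .
\]
By \eqref{eq:logtheta}, the corresponding rate for $e^{-\rho t}\Lambda|\theta|^{2+p}$ is at most $-2\delta+pm_0/2=-\delta$. The expectations of these two nonnegative processes therefore decay at least like $e^{-2\delta t}$ and $e^{-\delta t}$. Along \eqref{eq:feedback},
\begin{equation}\label{eq:costfeedback}
\Phi\le2\kappa|\theta|^2+2m_0^2|\theta|^{2+p}.
\end{equation}
Inserting this in \eqref{eq:loss} yields
\[
v_0-v\le\frac\eta\delta\Lambda\big(\kappa|\theta|^2+2m_0^2|\theta|^{2+p}\big).
\]
Both bounds now follow from \eqref{eq:eta} and the choices of $\theta_0$ and $\kappa$.
\end{proof}

\subsection{Bounds for the shadow prices}
In the next lemma $N$ is fixed, and we regard $v$ as a concave function of $(X,Y)$.

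\begin{lem}\label{lem:prices}\leavevmode
\begin{enumerate}[(i)]
\item If $\hat X\ge X$, then $v(\hat X,Y)-v(X,Y)\ge\frac12\lambda(\hat X)(\hat X-X)$.
\item If $|\theta|\le\theta_0/2$, every supergradient $(p_X,p_Y)$ of $v$ at $(X,Y)$ satisfies
\[
|p_X-\lambda|\le6\sqrt{\eta P}\,\lambda|\theta|,\qquad|p_Y|\le4\eta P\lambda|\theta| .
\]
\end{enumerate}
\end{lem}

\begin{proof}
(i) We have $v_0(2X)-v_0(X)\ge\Lambda\ln2$. By Lemma \ref{lem:sandwich},
$v(2X,Y)-v(X,Y)\ge(\ln2-\frac1{10})\Lambda\ge\Lambda/2$.
Apply this at $\hat X$. By concavity, the slope of $v(\cdot,Y)$ on $[X,\hat X]$ is at least its slope on $[\hat X,2\hat X]$.

(ii) If $\theta=0$, Lemma \ref{lem:sandwich} shows that $v$ is differentiable with gradient $(\lambda,0)$. Let $\theta\ne0$. For $y\in\HH$ with $|y|=|Y|$,
\[
p_Y\cdot y\ge v(X,Y+y)-v_0(X)\ge-4\eta P\Lambda|\theta|^2 ,
\]
which gives the bound on $p_Y$. Next let $s=\sqrt{\eta P}\,|\theta|\le\frac12$. Taylor's formula gives $v_0((1\pm s)X)-v_0(X)\ge\Lambda(\pm s-2s^2)$. At the points $((1\pm s)X,Y)$, Lemma \ref{lem:sandwich} gives $v_0-v\le4s^2\Lambda(X)$. Hence
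\[
\pm sXp_X\ge v((1\pm s)X,Y)-v_0(X)\ge\Lambda(\pm s-6s^2),
\]
which gives the bound on $p_X$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:control}}
By Fubini's theorem, almost every $t$ is a.s.\ a Lebesgue point of the optimal control, and hence of every continuous function of the state and the control. Fix such a $t$. Consider a second program, marked by hats, that agrees with the optimal one up to time $t$.

For $n\in\mathbb N$ and $\Delta>0$, let $T_\Delta$ be the minimum of $t+\Delta$ and the first time after $t$ at which one of $X,\hat X,N,M$ lies outside $(1/n,n)$. By Proposition \ref{prop:DPP},
\begin{equation}\label{eq:spike}
\E\Big[\int_t^{T_\Delta}e^{-\rho r}\big(\hat\Lambda u(\hat\zeta)-\Lambda u(\zeta)\big)dr
+e^{-\rho T_\Delta}\big(v(\hat K,N)-v(K,N)\big)(T_\Delta)\,\Big|\,\mathcal F_t\Big]\le0 .
\end{equation}
On $[t,T_\Delta)$ all controls are bounded, so $|\hat K-K|(T_\Delta)\le C_n\Delta$. On the $\mathcal F_t$-measurable event that $X,N,M\in(1/n,n)$ at time $t$, the two programs used below satisfy, as $\Delta\downarrow0$,
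\[
\Delta^{-1}(\hat X-X)(T_\Delta)\to X(t)(\hat q-q)(t),\qquad\Delta^{-1}(\hat Y-Y)(T_\Delta)\to X(t)(\hat w-w)(t).
\]
In each case we bound the difference of values in \eqref{eq:spike} from below by Lemma \ref{lem:prices}, divide by $\Delta$, and use bounded convergence. The limit is $\mathcal F_t$-measurable, so it is nonpositive a.s. We then let $n\to\infty$.

\emph{Step 1.} Let the second program keep the process $Y$ and consume nothing. Then $\hat X/M$ solves a scalar ordinary differential equation of which $X/M$ is a subsolution, so $\hat X\ge X$. The program is feasible, because $(\hat\theta,\hat w)=(X/\hat X)(\theta,w)\in\Xi$ and $\hat q\ge-\delta/2$. At time $t$ we have $\hat q-q=\zeta$. Lemma \ref{lem:prices}(i) gives $-u(\zeta)+\zeta/2\le0$. Since $m\le2m_0$, this implies $\zeta\le\bar\zeta$.

\emph{Step 2.} Let the second program follow the feedback \eqref{eq:feedback}. We work on the event $\{|\theta(t)|<\theta_1\}$, and also stop $T_\Delta$ when $|\hat\theta|$ reaches $\theta_0/2$. With $s=\sqrt{\eta P}\,|\theta|\le\frac1{12}$, Lemma \ref{lem:prices}(ii) gives
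\[
u(m)-u(\zeta)+(\hat q-q)\le6s|\hat q-q|+4\eta P|\theta|\,|\hat w-w| .
\]
Here $\hat q-q=\zeta-m+\eta(\Phi-\hat\Phi)$. By \eqref{eq:costfeedback} and the choice of $\theta_0$, we have $\hat\Phi\le3\kappa|\theta|^2\le P|\theta|^2$ and $|\hat w-h\theta|\le|\theta|$. Therefore
\[
\Gamma(\zeta)+\frac\eta2\Phi\le\frac{11}2\eta P|\theta|^2+6s|\zeta-m|+4\eta P|\theta|\,|w-h\theta| .
\]
By Step 1, $6s|\zeta-m|\le\frac12\Gamma(\zeta)+18s^2/c_0$. Since $|w-h\theta|^2\le2\Phi$ and $P\le1$, we also have $4P|\theta||w-h\theta|\le\frac14\Phi+32P|\theta|^2$. It follows that
\[
c_0(\zeta-m)^2+\frac\eta2|w-h\theta|^2\le\Gamma(\zeta)+\eta\Phi\le C_1\eta P|\theta|^2=\frac{\eta\delta^2}2|\theta|^2 .
\]
As $\eta\le c_0/2$, this proves \eqref{eq:control}. \qed

\section{Long-run behavior under a geometric population}\label{sec:longrun}

\subsection{Persistence of an imbalance}
We show that $|\theta|$ has a positive average growth rate while it is small. Deducing persistence from such a rate is a standard idea in stochastic ecology; see \cite{Ben}. Define
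\[
S=\frac{R^2}{L+R},\qquad\Theta=\frac{\gamma m_0-(1-\gamma)q}2-S-4\delta .
\]
Since $q\ge-B$, we always have $\Theta\le B$.

\begin{lem}[Time averages]\label{lem:averages}
Every optimal program satisfies, a.s.,
\[
\limsup_{T\to\infty}\av R\le C_0,\qquad\liminf_{T\to\infty}\av\Theta\ge\chi .
\]
\end{lem}

\begin{proof}
Below, $o(1)$ denotes terms that tend to $0$ a.s. We have $T\av q=\ln(X/M)(T)-\ln X(0)$ and $t^{-1}\ln(N/M)(t)\to\bar g\ge0$. So \eqref{eq:Xbar} gives
\begin{equation}\label{eq:avq}
\av q\le\bar g+o(1).
\end{equation}
By Theorem \ref{thm:control}, $R\le q+\bar\zeta+1$. This proves the first assertion.

Let $j=R/(L+R)\in(0,1)$, so that $S=jR$. By \eqref{eq:R}, the nonnegative process $\ln(1+R/L)$ has bounded diffusion coefficients, and its drift is at most $(1-\gamma)j(\bar g+\sigma^2+\epsilon^2-q)$. The strong law for martingales yields $\av{jq}\le(\bar g+\sigma^2+\epsilon^2)\av j+o(1)$, and hence $\av S\le C_0\av j+o(1)$. Since $C_0j\le\frac12S+\frac{C_0^2}{2L}$, we obtain $\av S\le\delta+o(1)$. Together with \eqref{eq:avq} and \eqref{eq:chi}, this gives $\av\Theta\ge\chi_*-5\delta-o(1)\ge\chi-o(1)$.
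\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
While $|\theta|<\theta_1$, Theorem \ref{thm:control} gives $|\dot\theta|\le(B+|q|)|\theta|$. So $\theta$ cannot reach $0$. At these times we also have $R\ge q+m_0-\delta/2$. Since $h=\frac{1+\gamma}2(R-S)-\frac{m_0}2-2\delta$, we find
\begin{equation}\label{eq:growth}
\frac d{dt}\ln|\theta|\ge h-\delta-q\ge\Theta\qquad\text{a.e. on }\{|\theta|<\theta_1\}.
\end{equation}
The function $\ln(|\theta|\wedge\theta_1)$ is locally absolutely continuous, and its derivative vanishes a.e.\ on $\{|\theta|\ge\theta_1\}$. Using $\Theta\le B$, we get
\[
\frac1T\ln\frac{\theta_1}{|\theta(0)|\wedge\theta_1}\ge\av{\Theta\,\ind\{|\theta|<\theta_1\}}\ge\av\Theta-B\av{\ind\{|\theta|\ge\theta_1\}} .
\]
By Lemma \ref{lem:averages},
\begin{equation}\label{eq:density}
\liminf_{T\to\infty}\av{\ind\{|\theta|\ge\theta_1\}}\ge\frac\chi B .
\end{equation}
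Define $x_1$ by $Ax_1^{\gamma-1}=2BC_0/\chi$. By the same lemma, the times at which $x<x_1$ have upper density at most $\chi/(2B)$. Since $\operatorname{dist}(k,\R\one)=x|\theta|/d$, the assertion holds for any $\vartheta\le\min\{x_1\theta_1/d,\ \chi/(2B)\}$.
\end{proof}

Comparing an unbalanced optimal program with a balanced one now shows that the turnpike property fails.

\subsection{Realization of an arbitrary flow}

\begin{proof}[Proof of Theorem \ref{thm:main}(iii)]
Extend $G$ to the smooth vector field $\bar G(\theta)=|\theta|e^{-1/|\theta|}G(\theta/|\theta|)$ on $\HH$. It satisfies $\theta\cdot\bar G(\theta)=0$ and $|\bar G(\theta)|\le C|\theta|$. For $\mu>0$, let
\[
\Phi=\kappa|\theta|^2+|w-h(R)\theta-\mu\bar G(\theta)|^2,\qquad
\Xi=\big\{|\theta|\le1,\ |\theta|^2+|w-\mu\bar G(\theta)|^2\le2B^2\big\}.
\]
We check that this is a composition cost for small $\mu$. The set $\Xi$ lies between $\{|\theta|\le1,|w|\le B\}$ and $\{|\theta|\le1,|w|\le2B\}$. On the larger set, $\Phi$ and the function defining $\Xi$ are $O(\mu)$ perturbations in $C^2$ of positive definite quadratic forms in $\xi$, uniformly in $R$. Both are therefore uniformly convex, and $\Xi$ is convex. Also $|\sqrt\Phi-\sqrt{\Phi_0}|\le C\mu\sqrt{\Phi_0/\kappa}$, and the bounds on the $R$-derivatives follow from those for $h$. We fix such a $\mu$, and then fix $\eta$ as in Section \ref{sec:economy}.

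Consider an unbalanced optimal program. Write $\theta=r\omega$ with $r=|\theta|>0$, and $w=w_1\omega+w_2$ with $w_2\perp\omega$. By \eqref{eq:XY},
\[
\dot r=w_1-qr,\qquad r\dot\omega=w_2 .
\]
The cost and the second constraint in $\Xi$ read
\[
\Phi=\kappa r^2+(w_1-hr)^2+|w_2-\mu\bar G|^2,\qquad r^2+w_1^2+|w_2-\mu\bar G|^2\le2B^2 .
\]
Let $\tau(t)=\mu\int_0^te^{-1/r}ds$. Given any unit vector $\omega'\in\HH$, form a new program by keeping $X,r,q,w_1$ and replacing $\omega(t)$ by $\varphi_{\tau(t)}(\omega')$. For this program $w_2=\mu\bar G$. It is therefore feasible, and its consumption per head exceeds the original one by $\eta x|w_2-\mu\bar G|^2$, evaluated along the original program.

Taking $\omega'=\omega(0)$, optimality forces $w_2=\mu\bar G$ a.e. This means that $\omega(t)=\varphi_{\tau(t)}(\omega(0))$. Taking $\omega'$ arbitrary shows that $v$ does not depend on $\omega(0)$, and hence that the new program is optimal from its own initial state. By uniqueness, $X$, $r$ and $\tau$ do not depend on $\omega(0)$. Finally, \eqref{eq:density} gives $\liminf\tau(t)/t\ge\mu e^{-1/\theta_1}\chi/B$, and we decrease $\vartheta$ if necessary.
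\end{proof}

\section{The turnpike for a saturating population and the rate of separation}\label{sec:positive}

We return to a general economy. We use the midpoint form of the value-loss method (cf.\ \cite{McK}), combined with a supermartingale argument in the spirit of \cite{BMa,FM}. For two optimal programs with the same population, let $\ell(t)=\ell(k,z;\tilde k,\tilde z)(t)$ and
\[
D(t)=v\Big(\frac{K+\tilde K}2,N\Big)(t)-\frac{v(K,N)+v(\tilde K,N)}2(t)\ge0 .
\]
Their average is again a program. So Proposition \ref{prop:DPP} shows that
\begin{equation}\label{eq:super}
e^{-\rho t}D(t)+\int_0^te^{-\rho s}N\ell\,ds\quad\text{is a supermartingale.}
\end{equation}

\subsection{Proof of Theorem \ref{thm:sat}}
The main step is a bound on $D$ that is uniform in $\rho$. Conditions of this kind were introduced as hypotheses by Dutta \cite{Dutta}; here the bound follows from Assumption \ref{A:eco}.

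\begin{lem}\label{lem:bounded}
Let the population be saturating and $\epsilon>0$. For every $n\ge1$ there is $C_n$, independent of $\rho>0$, such that
\[
0\le v(K,N)-v(0,N)\le C_n\qquad\text{whenever }X\le n\text{ and }1/n\le N\le n .
\]
\end{lem}

\begin{proof}
Choose $n'$ such that $n'e-K\in\cK$ for all $K\in\cK$ with $X\le n$. By the monotonicity of $v$, it suffices to treat $K=n'e$. Let $N(0)=N_0\in[1/n,n]$.

\emph{Step 1.} We first show that $\rho v(n'e,N_0)\le C_n$. For $r\in(1-\beta,1)$, It\^o's formula and Young's inequality give
\[
\frac d{dt}\E\bar X^r\le C\,\E N^r-\frac14r(1-r)\epsilon^2\,\E\bar X^r .
\]
So $\E\bar X^r$ is bounded in time. For $r>\alpha$ we have
\[
NU\le C(N+N^{1-\alpha}\bar X^\alpha)\le C\big(N+\bar X^r+N^{(1-\alpha)r/(r-\alpha)}\big).
\]
The last exponent tends to $1$ as $r\uparrow1$. Hence $\sup_t\E[NU]\le C_n$ for all programs, which proves the claim.

\emph{Step 2.} By Assumption \ref{A:eco}(3), $X^\circ e$ is the capital of a program starting from $0$, where
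\[
X^\circ(t)=M(t)\Big((1-\beta)a\int_0^te^{-(1-\beta)b(t-s)}(N/M)^{1-\beta}ds\Big)^{\frac1{1-\beta}} .
\]
Let $T_*=\inf\{t:X^\circ(t)\ge n',\ N(t)=N_0\}$. We claim that $\E T_*\le C_n$.

Let $T_0$ be the first time at which $N=1/n$, and let $T_{i+1}$ be the first such time after $T_i+3$. By positive recurrence, $\E T_0\le C_n$, and the increments $T_{i+1}-T_i$ are i.i.d.\ with finite mean. For a level $N^*\ge n$, call the $i$-th cycle successful if
\[
N\ge N^*\text{ on }[T_i+1,T_i+2],\qquad N(T_i+3)<1/n,\qquad\sup_{0\le s\le3}|W_K(T_i+s)-W_K(T_i)|\le1 .
\]
Since $\ln N$ has bounded drift, Girsanov's theorem shows that success has positive probability. In a successful cycle, $X^\circ\ge cN^*$ throughout $[T_i+2,T_i+3]$, with $c>0$ independent of $N^*$. During this interval $N$ crosses the level $N_0$. Taking $N^*\ge n'/c$, the claim follows from Wald's identity.

\emph{Step 3.} By Proposition \ref{prop:DPP},
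\[
v(0,N_0)\ge\E[e^{-\rho T_*}]\,v(n'e,N_0)\ge v(n'e,N_0)-\rho v(n'e,N_0)\,\E T_* .
\]
Steps 1 and 2 complete the proof.
\end{proof}

We now prove Theorem \ref{thm:sat}. Start $\bar X$ from $\max\{X(0),\tilde X(0)\}$, so that it dominates both $X$ and $\tilde X$. The nonnegative process $\ln(1+\bar X/n)$ has a bounded diffusion coefficient, and its drift is at most
\[
An^{\beta-1}N^{1-\beta}-\frac{\epsilon^2}8\ind\{\bar X>n\}.
\]
By the ergodic theorem for $N$, it follows that $\limsup_T\av{\ind\{\bar X>n\}}\le Cn^{\beta-1}$ a.s. Given $\vartheta>0$, we can therefore choose $n$, independently of $\rho$ and of the initial states, so that the complement of
\[
\mathcal G=\{t:\bar X(t)\le n,\ 1/n\le N(t)\le n\}
\]
has upper density at most $\vartheta/2$ a.s.

Let $Z$ be the process of right limits of $e^{-\rho t}(1+D(t))$ along rational times. By \eqref{eq:super}, $Z+\int_0^\cdot e^{-\rho s}N\ell\,ds$ is a right-continuous supermartingale. Moreover, $e^{-\rho t}\le Z(t)\le e^{-\rho t}(1+D(t))$ a.s.\ for each $t$. By the product rule,
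\[
Z(t)\exp\Big(\int_0^t\frac{e^{-\rho s}N\ell}{Z}\,ds\Big)
\]
is a nonnegative local supermartingale, so it is a.s.\ bounded in $t$. By Lemma \ref{lem:bounded}, $D\le C_n$ on $\mathcal G$. Taking logarithms, we obtain
\[
\limsup_{T\to\infty}\av{N\ell\,\ind_{\mathcal G}}\le(1+C_n)\rho\quad\text{a.s.}
\]
On $\mathcal G$, both $(k,z)$ and $(\tilde k,\tilde z)$ lie in a fixed compact subset of $\cT$. By Assumption \ref{A:eco}(1), there is $\ell_0=\ell_0(n,\vartheta)>0$ such that $N\ell\ge\ell_0$ on $\mathcal G\cap\{|k-\tilde k|\ge\vartheta\}$. Definition \ref{def:turnpike} therefore holds with $\rho_\vartheta=\vartheta\ell_0/(2+2C_n)$. \qed

\subsection{Proof of Theorem \ref{thm:rate}}
Part (i) is a stochastic counterpart of the bounds in \cite{Mon}, which limit the sensitivity of optimal paths in terms of the discount factor.

(i) Apply \eqref{eq:super} to $k$ and $k_n$. Since $K$ is regular,
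\[
\E\int_0^\infty e^{-\rho t}N\ell\,dt\le D(0)\le C4^{-n}.
\]
By strong concavity and Fatou's lemma, for every compact $\mathcal C\subset\cK\setminus\{0\}$,
\[
\int_0^\infty e^{-\rho t}N(t)\,\mathcal J(t)^2\,\ind\{k(t)\in\mathcal C\}\,dt<\infty\quad\text{a.s.}
\]
On the event $\{\chi(K,y)>(\rho-g)/2\}$ we have $e^{-\rho t}N\mathcal J^2\to\infty$. There $k$ spends only finite time in each $\mathcal C$, so this event is null.

(ii) The economy is strongly concave by Lemma \ref{lem:concave}. Balanced stocks are regular by Lemma \ref{lem:sandwich}, and the recurrence hypothesis follows from Theorem \ref{thm:main}(i).

Fix $t$, and mark the program from $K+2^{-n}y$ by a superscript $(n)$. We have $X^{(n)}(0)=X(0)$, and $|\theta^{(n)}(0)|$ is a fixed positive multiple of $2^{-n}$. By Theorem \ref{thm:control}, $\frac d{dt}\ln|\theta^{(n)}|\le2B$ while $|\theta^{(n)}|<\theta_1$. Hence $\theta^{(n)}\to0$ uniformly on $[0,t]$. By \eqref{eq:control}, $\zeta^{(n)}+\eta\Phi^{(n)}\to m$ in $L^\infty(0,t)$. Continuous dependence in \eqref{eq:XY} then shows that $x^{(n)}$ and $\Theta^{(n)}$ converge in $L^\infty(0,t)$ to the processes $x$ and $\Theta$ of the balanced program. Since $|k_n-k|\ge x^{(n)}|\theta^{(n)}|/d$, inequality \eqref{eq:growth} gives
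\[
\mathcal J(t)\ge c\,x(t)\exp\int_0^t\Theta\,ds
\]
with $c>0$ independent of $t$.

For the balanced program, $Q=(X/M)^{1-\gamma}$ solves $\dot Q=(1-\gamma)\big(A(N/M)^{1-\gamma}-mQ\big)$. So $Q(t)\ge c\int_{t-1}^t(N/M)^{1-\gamma}ds$ for $t\geq1$. As $t^{-1}\ln(N/M)(t)\to\bar g$, this implies $\liminf t^{-1}\ln x(t)\ge0$. Lemma \ref{lem:averages} now yields $\chi(K,y)\ge\chi$. \qed

\appendix
\section{Technical Proofs}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:DPP}]
All moments of $N$ and $\bar X$ grow at most exponentially in time. For $\rho'>\nu\ge0$, Young's inequality gives $A\bar X^\beta N^{1-\beta}\le\rho'\bar X+CN$. Hence
\begin{equation}\label{eq:moment}
\E\big[\bar X(t)+N(t)\big]=O(e^{\rho't})\qquad\text{for every }\rho'>\nu .
\end{equation}
Identify a program with its total investment $I=Nz$. Then $K=M(K(0)+\int_0^\cdot I/M\,ds)$ is affine in $(K(0),I)$. Programs exist by Assumption \ref{A:eco}(3), and they satisfy $|I|+NU\le C(\bar X+N)$. They form a bounded, closed and convex subset of the separable Hilbert space of progressively measurable processes in $L^2(e^{-C't}dt\,d\mathbb P)$, for large $C'$. On this set $J$ is concave, and it is continuous by \eqref{eq:moment} and dominated convergence. So $J$ attains its maximum. Assumption \ref{A:eco}(1) gives uniqueness of $K(\cdot)$, and hence of $z$.

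Averaging programs shows that $v$ is concave in $K$. The function $s\mapsto v(K+sK',N)$ is concave and nonnegative on $[0,\infty)$, so it is nondecreasing.

The same domination shows that the set of feasible triples $(K(0),N(0),I)$ is closed, and that $J$ is continuous on it. By \cite[Propositions 7.47 and 7.50]{BS}, $v$ is universally measurable, and optimal programs can be selected as universally measurable functions of the initial state. The dynamic programming principle follows in the usual way. Conditionally on $\mathcal F_{T_1}$, the continuation of a program after $T_1$ is a program from $(K(T_1),N(T_1))$. It remains so when its part after $T_2$ is replaced by the selected optimal program. This gives the inequality. For the optimal program, $\E\mathcal V(T_2)\ge J(z)=\mathcal V(0)$, which forces equality.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:concave}]
The quantities $x$, $xq$ and $x\xi$ are linear functions of $(k,z)$. Hence $\{x>0,\ \xi\in\Xi,\ q\ge-B\}$ is convex. On this set,
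\[
c=Ax^\gamma-xq-\eta x\Phi .
\]
Regard $\Phi$ as a function of $s=\ln x$ and $\xi$, so that $\partial_s=(\gamma-1)R\partial_R$. Along a straight line in $(k,z)$ through a given point, we can write
\[
x(t)=x(1+a_1t),\qquad\xi(t)=\xi+\frac{t\,\xi_1}{1+a_1t}
\]
for some $a_1\in\R$ and $\xi_1\in\HH\times\HH$. Differentiating twice at $t=0$ gives
\[
-\frac{c''}x=\gamma(1-\gamma)Ra_1^2+\eta\Big[(\Phi_s+\Phi_{ss})a_1^2+2a_1\nabla_\xi\Phi_s\cdot\xi_1+\nabla_\xi^2\Phi(\xi_1,\xi_1)\Big].
\]
By Definition \ref{def:cost} and Young's inequality, the bracket is at least $\frac12c_\Phi|\xi_1|^2-CRa_1^2$. So for small $\eta$,
\begin{equation}\label{eq:hess}
-\frac{c''}x\ge\frac12\gamma(1-\gamma)Ra_1^2+\frac12\eta c_\Phi|\xi_1|^2 .
\end{equation}
Thus $c$ is concave, and $\cT\setminus\{(0,0)\}$ is convex. On this set $|z|+c\le C(x+x^\gamma)$. Its closure is therefore $\cT$, the function $U$ is continuous and concave on $\cT$, and Assumption \ref{A:eco}(2) holds with $\beta=\gamma$ and $\alpha=1-\gamma$. If $\eta\Phi\le1$, Assumption \ref{A:eco}(3) holds with $e=\one/d$, $a=A$ and $b=1$.

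Finally, let $k$ lie in a compact set $\mathcal C\subset\cK\setminus\{0\}$. By \eqref{eq:hess}, the midpoint gain of $c$ is at least a constant times $|k-\tilde k|^2$, provided that $|k-\tilde k|$ is at most a small constant depending on $\mathcal C$. The same holds for $U$, because $c\mapsto c^{1-\gamma}$ is concave and its derivative is bounded below on bounded sets. The midpoint gain of a concave function does not decrease when one endpoint moves away from the other along a ray. This gives strong concavity, and in particular Assumption \ref{A:eco}(1).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABFS} K. J. Arrow, A. Bensoussan, Q. Feng and S. P. Sethi. Optimal savings and the value of population. \emph{Proc. Natl. Acad. Sci. USA}, 104:18421--18426, 2007.

\bibitem{ADM} K. J. Arrow, P. Dasgupta and K.-G. M\"aler. The genuine savings criterion and the value of population. \emph{Econom. Theory}, 21:217--225, 2003.

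\bibitem{BJ} E. Bayraktar and J. Jian. Uniform-in-time convergence and turnpike properties of linear-quadratic mean field control problems with common noise. arXiv:2601.07815, 2026.

\bibitem{Ben} M. Bena\"im. Stochastic persistence. arXiv:1806.08450, 2018.

\bibitem{BS} D. P. Bertsekas and S. E. Shreve. \emph{Stochastic Optimal Control: The Discrete Time Case}. Academic Press, 1978.

\bibitem{BMo} M. Boldrin and L. Montrucchio. On the indeterminacy of capital accumulation paths. \emph{J. Econom. Theory}, 40:26--39, 1986.

\bibitem{BMg} W. A. Brock and M. J. P. Magill. Dynamics under uncertainty. \emph{Econometrica}, 47:843--868, 1979.

\bibitem{BMa} W. A. Brock and M. Majumdar. Global asymptotic stability results for multisector models of optimal growth under uncertainty when future utilities are discounted. \emph{J. Econom. Theory}, 18:225--243, 1978.

\bibitem{BMi} W. A. Brock and L. J. Mirman. Optimal economic growth and uncertainty: the discounted case. \emph{J. Econom. Theory}, 4:479--513, 1972.

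\bibitem{CS} D. Cass and K. Shell. The structure and stability of competitive dynamical systems. \emph{J. Econom. Theory}, 12:31--70, 1976.

\bibitem{Dutta} P. K. Dutta. What do discounted optima converge to? A theory of discount rate asymptotics in economic models. \emph{J. Econom. Theory}, 55:64--94, 1991.

\bibitem{FM} H. F\"ollmer and M. Majumdar. On the asymptotic behavior of stochastic economic processes. \emph{J. Math. Econom.}, 5:275--287, 1978.

\bibitem{GKRX} P. Guasoni, C. Kardaras, S. Robertson and H. Xing. Abstract, classic, and explicit turnpikes. \emph{Finance Stoch.}, 18:75--114, 2014.

\bibitem{GL} C. L. Guerrero-Luchtenberg. A uniform neighborhood turnpike theorem and applications. \emph{J. Math. Econom.}, 34:329--357, 2000.

\bibitem{HK} Y.-J. Huang and S. Khalili. Optimal consumption in the stochastic Ramsey problem without boundedness constraints. \emph{SIAM J. Control Optim.}, 57:783--809, 2019.

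\bibitem{LC} R. C. Lewontin and D. Cohen. On population growth in a randomly varying environment. \emph{Proc. Natl. Acad. Sci. USA}, 62:1056--1060, 1969.

\bibitem{LSWY} H. Liu, S. P. Sethi, T. K. Wong and S. C. P. Yam. Optimal savings and value of population in a stochastic environment: transient behavior. arXiv:2402.10768, 2024.

\bibitem{Mar} R. Marimon. Stochastic turnpike property and stationary equilibrium. \emph{J. Econom. Theory}, 47:282--306, 1989.

\bibitem{McK} L. W. McKenzie. A primal route to the turnpike and Liapounov stability. \emph{J. Econom. Theory}, 27:194--209, 1982.

\bibitem{Merton} R. C. Merton. An asymptotic theory of growth under uncertainty. \emph{Rev. Econom. Stud.}, 42:375--393, 1975.

\bibitem{Mon} L. Montrucchio. Dynamic complexity of optimal paths and discount factors for strongly concave problems. \emph{J. Optim. Theory Appl.}, 80:385--406, 1994.

\bibitem{MP} L. Montrucchio and F. Privileggi. Fractal steady states in stochastic optimal control models. \emph{Ann. Oper. Res.}, 88:183--197, 1999.

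\bibitem{MZ} H. Morimoto and X. Y. Zhou. Optimal consumption in a growth model with the Cobb-Douglas production function. \emph{SIAM J. Control Optim.}, 47:2991--3006, 2008.

\bibitem{NSY} K. Nishimura, G. Sorger and M. Yano. Ergodic chaos in optimal growth models with low discount rates. \emph{Econom. Theory}, 4:705--717, 1994.

\bibitem{NY} K. Nishimura and M. Yano. Nonlinear dynamics and chaos in optimal growth: an example. \emph{Econometrica}, 63:981--1001, 1995.

\bibitem{Ramsey} F. P. Ramsey. A mathematical theory of saving. \emph{Econom. J.}, 38:543--559, 1928.

\bibitem{Rock} R. T. Rockafellar. Saddle points of Hamiltonian systems in convex Lagrange problems having a nonzero discount rate. \emph{J. Econom. Theory}, 12:71--113, 1976.

\bibitem{Sch} J. A. Scheinkman. On optimal steady states of $n$-sector growth models when utility is discounted. \emph{J. Econom. Theory}, 12:11--30, 1976.

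\bibitem{Smith} W. T. Smith. Inspecting the mechanism exactly: a closed-form solution to a stochastic growth model. \emph{B.E. J. Macroecon.}, 7(1), 2007.

\bibitem{SWY} J. Sun, H. Wang and J. Yong. Turnpike properties for stochastic linear-quadratic optimal control problems. \emph{Chinese Ann. Math. Ser. B}, 43:999--1022, 2022.

\end{thebibliography}

\end{document}
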